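# Countable support iteration without games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zapletal's theorem on the optimality of countable support iteration, using neither long games nor a Borel representation of the iteration.

*Mathematics Subject Classification:* 03E17, 03E55, 03E60.

## 0. Introduction

This paper concerns the main theorem of Zapletal's [Z2], which extends his work in [Z1]. The theorem says that if the forcing axiom for a definable proper forcing can be forced while a tame cardinal invariant stays small, then the countable support iteration of that forcing already does the job. Our purpose is to give a simpler proof. The definitions are Zapletal's, and real parameters are allowed in all of them.

**0.1. Definition.** A *definable real forcing* is a poset $P$ of reals with a name $\dot r$ for a real, such that $P$, its ordering and $\dot r$ are projective, and for some projective formula $\chi$ the generic filter is forced to equal $\{p\in\check P:\chi(p,\dot r)\}$. An *iterated $P$ extension* is obtained by forcing CH in any way and then iterating $P$ with countable support $\omega_2$ times.

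**0.2. Definition.** $FA(P)$ says that, given $\aleph_1$ open dense subsets of $P$, every condition belongs to a filter meeting them all.

**0.3. Definition.** An invariant is *tame* if it has the form $\min\{|A|:A\subset\mathbb R,\ \phi(A)\wedge\psi(A)\}$, where $\phi(A)$ quantifies only over $A$ and $\omega$, and $\psi(A)$ is $\forall x\in\mathbb R\ \exists y\in A\ \theta(x,y)$ with $\theta$ projective.

**0.4. Theorem** (Zapletal). *Assume a proper class of measurable Woodin cardinals. Let $P$ be a provably proper definable real forcing and $\mathfrak x$ a tame invariant. If some forcing extension satisfies $FA(P)\wedge\mathfrak x=\aleph_1$, then so does every iterated $P$ extension.*

Provable properness is used only to know that $P$ is proper in every generic extension.

The proof in [Z1, Z2] replaces $P$ by the Borel sets modulo a game ideal, and represents its countable iterations by Borel subsets of $\mathbb R^\alpha$. It then obtains a dichotomy from the determinacy of transfinite real games in a model of $AD_{\mathbb R}$, and converts strategies into Borel conditions by a transfinite fusion. The monographs [Z3, Z4] develop this method for quotient forcings. There the general case still rests on the Borel representation and on long games, although determinacy is avoided for analytic sets and simply definable ideals.

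We omit all of these steps and work with the usual iteration of names. A set of sequences is called null if the generic sequence is forced to avoid it. The dichotomy is then proved by one induction, based on the following observation. The union of all ordinal definable null sets is null, so an ordinal definable set with even one point outside that union is positive. Building a positively branching tree is thereby reduced to keeping certain sets nonempty, and a scale takes care of the limits.

The overall plan of dichotomy, diagonalization and $\Sigma^2_1$ absoluteness remains Zapletal's. Lemma 2.3 is a form of his dichotomy, and Lemmas 2.2 and 3.3 adapt [Z1, Lemma 2.2.1]. Lemma 1.2(2) is a form of the theorem of Foreman and Magidor on thin equivalence relations [FM], with a version of their argument. Shelah and Zapletal [SZ, Section 4] used the strategy of avoiding all small sets coded over the previous moves to treat certain creature forcings in the Solovay model. Minimizing the norms of a scale one after another is the classical method of uniformization. For recent work on single step dichotomies and wellordered unions, see [Sc].

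Three standard facts are quoted without proof. Recall that $X\subset\mathbb R$ is *universally Baire* (uB) if for every poset $Q$ there are trees which project to $X$ and its complement, and whose projections remain complementary in the $Q$ extension [FMW]. This reinterprets $X$ as a uB set in each generic extension, where we still call it $X$. Disjointness of projections of trees is absolute, so a tree projecting into $X$ does so in every extension. Countably many uB sets can be coded into one.

**0.5. Fact** [L, Chapter 3; St]. *Assume a proper class of Woodin cardinals, and let $X\subset\mathbb R$ be uB.*

1. (Woodin) *The structure $(V_{\omega+1},\in,X)$ is elementary in its counterpart in any generic extension.*
2. (Woodin) *Every set of reals in $L(X,\mathbb R)$ is uB.*
3. (Steel [St, Theorem 5.3]) *$X$ has a uB scale. In particular, there are maps $\varphi_k:X\to\mathrm{Ord}$, $k\in\omega$, inducing uB prewellorderings, such that if $x_n\in X$, $x_n\to x$, and each sequence $\langle\varphi_k(x_n):n\in\omega\rangle$ is eventually constant, then $x\in X$.*

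**0.6. Fact** (Shelah [S, Chapter III]). *Countable support iterations of proper forcings are proper, and no new reals appear at limit stages of uncountable cofinality. If CH holds, the length is $\omega_2$ and the iterands have size at most continuum, then the iteration is $\aleph_2$-c.c. and CH holds at each intermediate stage.*

**0.7. Fact** (Woodin [L, Chapter 3]). *Assume a proper class of measurable Woodin cardinals. A $\Sigma^2_1$ sentence with ground model real parameters that is true in some generic extension is true in all generic extensions satisfying CH.*

The last fact is also used in the earlier proofs. It cannot be avoided, since it is essentially the case of Theorem 0.4 in which $P$ is trivial.

Throughout, $\mathbb R=\omega^\omega$, and the spaces $\mathbb R^\alpha$ for $0<\alpha<\omega_1$ are treated as homeomorphic copies of $\mathbb R$. We fix $P$ and $\mathfrak x$ and assume the large cardinals of Theorem 0.4. They survive set forcing, so all lemmas apply in every generic extension. "Absoluteness" alone refers to Fact 0.5(1). The letter $M$ denotes a countable elementary submodel of a large $H_\kappa$ containing the objects under discussion.

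## 1. The single step

Let $Q$ be any poset and $\dot x$ a $Q$-name for a real. A uB set $X$ is *positive* for $(Q,\dot x)$ if some condition forces $\dot x\in X$, and *null* otherwise. For a directed set $g\subset Q$, let $\dot x/g$ be the set of pairs $(n,m)$ such that some condition in $g$ forces $\dot x(n)=m$.

**1.1. Lemma.** *For each uB set $X$ there are countably many open dense subsets of $Q$ with the following property. If a directed set $g$, in any generic extension, meets them all, then $\dot x/g$ is a real, and $\dot x/g\in X$ if and only if some condition in $g$ forces $\dot x\in X$.*

*Proof.* Take trees for $X$ and its complement which remain complementary in the $Q$ extension, and a name $\dot b$ such that $(\dot x,\dot b)$ is forced to be a branch through one of them. Use the dense set deciding whether $\dot x\in X$ and the dense sets deciding the initial segments of $\dot x$ and $\dot b$. Then $(\dot x/g,\dot b/g)$ is a branch through the tree selected by $g$. ∎

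By elementarity, the lemma applies to every *$M$-generic* filter, that is, every filter on $Q\cap M$ meeting all dense sets in $M$. For $q\in Q\cap M$ put
$$\mathrm{Gen}(M,q)=\{\dot x/g: g\text{ is $M$-generic and }q\in g\}.$$
This set is analytic. If $Q$ is proper it is also positive, because a master condition below $q$ forces $\dot G\cap M$ to be $M$-generic.

**1.2. Lemma.** *Let $Q$ be proper and let $X$ be positive for $(Q,\dot x)$.*

1. *$X$ has a positive analytic subset.*
2. *If $\rho:X\to\mathrm{Ord}$ induces a uB prewellordering $\preceq$, then some fiber of $\rho$ is positive.*

*Proof.* Let $q\Vdash\dot x\in X$. By Lemma 1.1, $\mathrm{Gen}(M,q)\subset X$, which proves (1).

For (2), choose an $M$-generic $g\ni q$ with $\rho(\dot x/g)$ least possible. Let $\dot x_0,\dot x_1$ be the two copies of $\dot x$ in $Q\times Q$. By density, some $p\le q$ in $g$ satisfies either
$$(p,q)\Vdash\dot x_0\preceq\dot x_1\qquad\text{or}\qquad (p,q')\Vdash\dot x_0\not\preceq\dot x_1\ \text{ for some }q'\le q\text{ in }M.$$
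In the second case, take $h\ni q'$ with $g\times h$ $M$-generic. Lemma 1.1 gives $\dot x/g\not\preceq\dot x/h$, contrary to the choice of $g$. So the first case holds.

Given any $M$-generic $g'\ni p$, choose $h\ni p$ such that both $g'\times h$ and $h\times g$ are $M$-generic. This only requires meeting countably many dense sets. Both products contain $(p,q)$, so $\dot x/g'\preceq\dot x/h\preceq\dot x/g$. By minimality, $\rho$ is constant on the positive set $\mathrm{Gen}(M,p)$. ∎

From now on, positivity of a set of reals refers to $(P,\dot r)$. We need a projective description of it.

A *test* is a sequence $c=\langle q_c,D_0,D_1,\dots\rangle$ such that $q_c\in P$, each $D_n\subset P$ is countable and predense below $q_c$, and all conditions in $D_n$ decide $\dot r(n)$. Let $[c]$ be the set of reals $x$ for which there are pairwise compatible $p_n\in D_n$ with $p_n\Vdash\dot r(n)=x(n)$. Tests are coded by reals, and the relations "$c$ is a test" and "$x\in[c]$" are projective.

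**1.3. Lemma.** *Let $X$ be uB and $p\in P$. Some condition below $p$ forces $\dot r\in X$ if and only if $[c]\subset X$ for some test $c$ with $q_c\le p$.*

*Proof.* A generic filter containing $q_c$ meets every $D_n$, so $q_c\Vdash\dot r\in[c]$. This gives the implication from right to left.

Conversely, we may assume $p\Vdash\dot r\in X$. Let $q_c\le p$ be a master condition for $M$, and let $\langle O_n:n\in\omega\rangle$ list the open dense sets in $M$. Let $D_n$ consist of the conditions in $O_n\cap M$ which are below $p$ and decide $\dot r(n)$. This defines a test. Suppose $p_n\in D_n$ are pairwise compatible. For any $i,j$, the conditions that are below both $p_i,p_j$ or incompatible with one of them form some $O_k$, and so $p_k\le p_i,p_j$. Thus the $p_n$ generate an $M$-generic filter, and $[c]\subset\mathrm{Gen}(M,p)\subset X$. ∎

So a uB set is positive exactly when it contains some $[c]$, and has null complement exactly when it meets every $[c]$.

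It also follows that $\chi$ defines the generic filter for $P$ over every generic extension. Indeed, this property says that $p\Vdash\chi(p,\dot r)$ for all $p$, and $q\Vdash\neg\chi(p,\dot r)$ whenever $q\perp p$. By Lemma 1.3 this is a projective statement.

**1.4. Lemma.** *Under $FA(P)$, a positive set of reals is not covered by $\aleph_1$ null sets.*

*Proof.* Let $p\Vdash\dot r\in X$, and let $Y_i$, $i\in\omega_1$, be null. Take a filter $g\ni p$ meeting the dense sets given by Lemma 1.1 for all the sets $X\setminus Y_i$. Then $\dot r/g\in X\setminus\bigcup_iY_i$. ∎

## 2. The iteration

Let $P_\lambda$ be the countable support iteration of $P$ of length $\lambda$. A condition $t$ has countable domain, and $t(\xi)$ is a $P_\xi$-name for an element of $P$. For a generic $G\subset P_\lambda$, write $G_\xi=G\cap P_\xi$, and let $G(\xi)$ be the filter added at coordinate $\xi$. We recall that
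$$t\in G\iff t(\xi)/G\in G(\xi)\text{ for all }\xi\in\mathrm{dom}(t).\tag{$*$}$$
Indeed, if $t'$ forces the right side, then $t'\restriction\xi$ forces $t(\xi)$ and $t'(\xi)$ to be compatible whenever both are defined. Names for common extensions then give a condition below $t$ and $t'$.

Let $\dot r_\xi$ name the $\xi$-th generic real. If $a\subset\lambda$ has countable order type $\alpha$, let $\dot r[a]$ name $\langle\dot r_\xi:\xi\in a\rangle$, viewed as a point of $\mathbb R^\alpha$. A uB subset of $\mathbb R^\alpha$ is *positive* or *null* if it is so for $(P_\alpha,\dot r[\alpha])$. For a set $B$ of sequences, $B_{\vec s}$ denotes the section $\{\vec u:\vec s^\frown\vec u\in B\}$.

**2.1. Definition.** Let $\gamma\le\alpha<\omega_1$. A *rule* $S$ on $[\gamma,\alpha)$ assigns a set $S(\vec s)\subset\mathbb R$ to each sequence $\vec s$ of reals with length in $[\gamma,\alpha)$.

- $S$ is *positive* if each $S(\vec s)$ contains $[c]$ for some test $c$. It is *full* if each $S(\vec s)$ meets $[c]$ for every test $c$. It is *uB* if the relation $x\in S(\vec s)$ is uB.
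- A sequence $\vec r\in\mathbb R^\alpha$ *obeys* $S$ if $\vec r(\beta)\in S(\vec r\restriction\beta)$ for all $\beta\in[\gamma,\alpha)$.
- $S$ *leads from* $X\subset\mathbb R^\gamma$ *to* $B\subset\mathbb R^\alpha$ if $B$ contains every $\vec r$ which obeys $S$ and has $\vec r\restriction\gamma\in X$. When $\gamma=0$ and $X=\{\emptyset\}$, we just say that $S$ *leads to* $B$.

A positive uB rule can be read directly as a condition in the iteration, on any set of coordinates.

**2.2. Lemma.** *Suppose a uB rule $S$ on $[\gamma,\gamma+\delta)$ leads from $\{\vec s\}$ to a uB set $B$, and $a\subset\lambda$ has order type $\delta$. If $S$ is positive, some condition in $P_\lambda$ forces $\dot r[a]\in B_{\vec s}$. If $S$ is full, every condition does.*

*Proof.* By absoluteness, the assumptions on $S$ hold in all generic extensions. Suppose $S$ is positive. For $\xi\in a$, apply Lemma 1.3 in the $P_\xi$ extension to get a name $t(\xi)$ for a condition forcing the next generic real into $S(\vec s^\frown\dot r[a\cap\xi])$. Then $t\in P_\lambda$ forces that $\vec s^\frown\dot r[a]$ obeys $S$, and hence lies in $B$. If $S$ is full, each of these sets has null complement in the respective extension, so obedience is forced outright. ∎

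**2.3. Lemma.** *Let $\gamma\le\alpha<\omega_1$, let $B\subset\mathbb R^\alpha$ be uB, and let $X=\{\vec s\in\mathbb R^\gamma:B_{\vec s}\text{ is positive}\}$. Then $X$ is uB, some positive uB rule leads from $X$ to $B$, and some full uB rule leads from $\mathbb R^\gamma\setminus X$ to $\mathbb R^\alpha\setminus B$.*

*Proof.* It suffices to find any uB set $X$ admitting two such rules, since by Lemma 2.2 it must then be the set in the statement. We use induction on $\alpha$, for all $\gamma$ and $B$ at once. The case $\gamma=\alpha$ is trivial, so let $\gamma<\alpha$.

Suppose $\alpha=\beta+1$. The set $B'=\{\vec s\in\mathbb R^\beta:B_{\vec s}\text{ is positive}\}$ is uB by Lemma 1.3 and Fact 0.5(2). Take the set $X$ and the rules given by the induction hypothesis for $B'$. Extend the positive rule by assigning $B_{\vec s}$ to each $\vec s\in B'$, and the full rule by assigning $\mathbb R\setminus B_{\vec s}$ to each $\vec s\in\mathbb R^\beta\setminus B'$. In the remaining cases assign $\mathbb R$. These rules are as required.

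Now suppose $\alpha$ is a limit. Choose $\gamma=\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$, and write $\alpha_{n+1}=\alpha_n+\delta_n$. Fix a scale $\langle\varphi_n\rangle$ on $B$ as in Fact 0.5(3), and universal analytic sets $U^n\subset\mathbb R\times\mathbb R^{\delta_n}$. Since $1+\delta_n<\alpha$, the induction hypothesis shows that
$$K_n=\{x\in\mathbb R:U^n_x\text{ is positive}\}$$
is uB. Let $Z$ be a uB set coding an enumeration of $\alpha$, the set $B$, the prewellorderings of the scale, and the sequence $\langle\alpha_n,U^n,K_n:n\in\omega\rangle$. Put $N=L(Z,\mathbb R)$.

All sets of reals in $N$ are uB. By Lemma 1.2(1), a subset of $\mathbb R^{\delta_n}$ in $N$ is positive exactly when it contains $U^n_x$ for some $x\in K_n$. So positivity of such sets is definable in $N$ from $Z$.

For $\vec s\in\mathbb R^{\alpha_n}$, let $E(\vec s)$ be the union of all null subsets of $\mathbb R^{\delta_n}$ that are ordinal definable in $N$ from $Z$ and $\vec s$. This set is null. To see this, map each of its points to the index of the first such null set containing it, in the canonical wellordering of these sets in $N$. The map is in $N$ and has null fibers, so Lemma 1.2(2) applies.

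Call $\vec r\in\mathbb R^\alpha$ *free* if for every $n$ the block $\vec r\restriction[\alpha_n,\alpha_{n+1})$ is outside $E(\vec r\restriction\alpha_n)$. Define:

- $B_0$ is the set of free sequences in $B$;
- $B_{n+1}$ is the set of $\vec r\in B_n$ which minimize $\varphi_n$ among the members of $B_n$ extending $\vec r\restriction\alpha_n$;
- $X_n=\{\vec r\restriction\alpha_n:\vec r\in B_n\}$.

These sets are definable in $N$ from $Z$, so they are uB. We show that $X=X_0$ works.

*The full rule.* The uB set $\{\vec s^\frown\vec u:\vec s\in\mathbb R^{\alpha_n},\ \vec u\in E(\vec s)\}$ has null sections. By the induction hypothesis, a full uB rule on $[\alpha_n,\alpha_{n+1})$ leads from $\mathbb R^{\alpha_n}$ to its complement. Take the union of these rules. A sequence obeying it is free, so if the sequence lies in $B$, then its restriction to $\gamma$ lies in $X_0$.

*The positive rule.* Let $\vec s\in X_n$. Some member of $B_{n+1}$ extends $\vec s$, and it is free. So the section $(X_{n+1})_{\vec s}$ has a point outside $E(\vec s)$. This section is definable in $N$ from $Z$ and $\vec s$, and therefore it is positive. By the induction hypothesis, a positive uB rule on $[\alpha_n,\alpha_{n+1})$ leads from $X_n$ to $X_{n+1}$. Take the union of these rules.

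Suppose $\vec r$ obeys it and $\vec r\restriction\gamma\in X_0$. Then $\vec r\restriction\alpha_n\in X_n$ for all $n$, so we can choose $\vec r_n\in B_n$ extending $\vec r\restriction\alpha_n$. These sequences converge to $\vec r$. For $n>k$ we have $\vec r_n\in B_{k+1}$, so $\varphi_k(\vec r_n)$ is the least value of $\varphi_k$ on the members of $B_k$ extending $\vec r\restriction\alpha_k$. This value does not depend on $n$. Hence $\vec r\in B$. ∎

In the next statement the rules are arbitrary, with no definability requirement.

**2.4. Corollary.** *Let $B\subset\mathbb R^\alpha$ be uB, and let $a\subset\lambda$ have order type $\alpha<\omega_1$. The following are equivalent:*

1. *$B$ is positive;*
2. *some condition in $P_\lambda$ forces $\dot r[a]\in B$;*
3. *some positive rule leads to $B$;*
4. *no full rule leads to $\mathbb R^\alpha\setminus B$.*

*Proof.* Apply Lemmas 2.3 and 2.2 with $\gamma=0$. If $B$ is positive, then (2) and (3) hold. If $B$ is null, then (2) and (4) fail. Finally, (3) implies (4): each value of a positive rule meets each value of a full rule, so by recursion some sequence obeys both. ∎

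## 3. The transfer by absoluteness

Let $\phi,\psi,\theta$ define $\mathfrak x$ as in Definition 0.3. For $C\subset\mathbb R^\alpha\times\mathbb R$, let $\mathrm{dom}(C)$ be its projection to $\mathbb R^\alpha$, and for $y\in\mathbb R$ put
$$C^y=\{\vec r:\exists x\ ((\vec r,x)\in C\wedge\theta(x,y))\}.$$
Call $A\subset\mathbb R$ *robust* if, for every $\alpha<\omega_1$ and every analytic $C\subset\mathbb R^\alpha\times\mathbb R$ with $\mathrm{dom}(C)$ positive, there is $y\in A$ with $C^y$ positive.

**3.1. Lemma.** *Under $FA(P)$, every set $A$ of size $\aleph_1$ satisfying $\psi(A)$ is robust.*

*Proof.* Suppose $\mathrm{dom}(C)$ is positive and $C^y$ is null for all $y\in A$. Lemma 2.3 gives a positive uB rule $S$ leading to $\mathrm{dom}(C)$, and full uB rules $S_y$ leading to the complements of the sets $C^y$. By Lemmas 1.3 and 1.4, $S(\vec s)\cap\bigcap_{y\in A}S_y(\vec s)$ is nonempty for every $\vec s$. So by recursion some sequence obeys all these rules. It lies in $\mathrm{dom}(C)\setminus\bigcup_{y\in A}C^y$, but $\psi(A)$ implies that this set is empty. ∎

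**3.2. Lemma.** *A single $\Sigma^2_1$ sentence expresses, in every generic extension, that some robust set $A$ satisfies $\phi(A)$.*

*Proof.* A pair $(\alpha,C)$ with $C$ analytic is coded by a real $e$. Relative to $e$, sequences of length at most $\alpha$ are coded by reals, and rules by sets of reals. By Corollary 2.4 and the axiom of choice, the statement is equivalent to the following.

> There are $A\subset\mathbb R$ and $S\subset\mathbb R^2$ such that $\phi(A)$ holds and, whenever $e$ codes a pair $(\alpha,C)$, the section $S_e$ codes either a full rule leading to the complement of $\mathrm{dom}(C)$, or a positive rule leading to $C^y$ for some $y\in A$.

All quantifiers after the first two range over reals or integers, and the only parameters are those in the definitions of $P$ and $\mathfrak x$. ∎

**3.3. Lemma.** *If $A$ is robust, then $P_\lambda\Vdash\psi(\check A)$ for every $\lambda$.*

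*Proof.* Let $p\in P_\lambda$ and let $\dot x$ name a real. It suffices to find $y\in A$ and a generic $G\ni p$ such that $\theta(\dot x/G,y)$ holds in $V[G]$. Choose $M$, let $a=M\cap\lambda$, and consider the analytic set
$$C=\{(\langle\dot r_\xi/g:\xi\in a\rangle,\ \dot x/g): g\subset P_\lambda\cap M\text{ is $M$-generic and }p\in g\}.$$
A master condition below $p$ forces $\dot r[a]\in\mathrm{dom}(C)$, so $\mathrm{dom}(C)$ is positive by Corollary 2.4. Take $y\in A$ with $C^y$ positive. By Corollary 2.4 again, some condition forces $\dot r[a]\in C^y$. Let $G$ be a generic filter containing it. In $V[G]$ there is then an $M$-generic $g\ni p$ such that
$$\theta(\dot x/g,y)\qquad\text{and}\qquad\dot r_\xi/g=\dot r_\xi/G\ \text{ for all }\xi\in a.$$
We claim that $g\subset G$. This gives $p\in G$ and $\dot x/g=\dot x/G$, as desired.

Suppose not. By $(*)$ there is a least $\xi$ such that $t(\xi)/G\notin G(\xi)$ for some $t\in g$ with $\xi\in\mathrm{dom}(t)$. Since $\mathrm{dom}(t)$ is a countable element of $M$, we have $\xi\in a$. By minimality and $(*)$, $t'\restriction\xi\in G$ for all $t'\in g$.

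Now $t(\xi)\in M$ is a $P_\xi$-name for a real. Each of its values is decided by some $t'\in g$, and hence by $t'\restriction\xi$. So $t(\xi)/g=t(\xi)/G$. Since $t\Vdash\chi(t(\xi),\dot r_\xi)$, Lemma 1.1 yields $\chi(t(\xi)/g,\dot r_\xi/g)$, that is, $\chi(t(\xi)/G,\dot r_\xi/G)$. By absoluteness this holds in $V[G_{\xi+1}]$, where it says that $t(\xi)/G\in G(\xi)$. This is a contradiction. ∎

The last lemma is the usual reflection argument, included for completeness.

**3.4. Lemma.** *Under CH, $P_{\omega_2}\Vdash FA(P)$.*

*Proof.* We use Fact 0.6 throughout. In $V[G]$, let $p\in P$ and let $O_i=\dot O_i/G$, $i\in\omega_1$, be open dense. By absoluteness the $\xi$-th iterand is $P^\xi=P\cap V[G_\xi]$. Let $O_i^\xi$ consist of the values of those $P_\xi$-names which some condition in $G_\xi$ forces, in $P_{\omega_2}$, into $\dot O_i$. These sets belong to $V[G_\xi]$, increase with $\xi$, and have union $O_i$.

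Each $P^\eta$ has size at most $\aleph_1$. So there is a club of $\xi<\omega_2$ such that every element of $\bigcup_{\eta<\xi}P^\eta$ has an extension in each $O_i^\xi$. By the chain condition we may take this club in $V$. If $\xi$ is in the club and has cofinality $\omega_1$, then all $O_i^\xi$ are dense in $P^\xi$. Supports are bounded in $\omega_2$, so by genericity $p\in G(\xi)$ for some such $\xi$. The upward closure of $G(\xi)$ is the required filter. ∎

*Proof of Theorem 0.4.* Let $W$ be a generic extension satisfying $FA(P)\wedge\mathfrak x=\aleph_1$. By Lemma 3.1, $W$ has a robust set satisfying $\phi$.

Let $V'$ be any generic extension of $V$ satisfying CH. By Lemma 3.2 and Fact 0.7, $V'$ also has a robust set $A$ satisfying $\phi$, and $|A|\le\aleph_1$ there. Let $G\subset P_{\omega_2}$ be generic over $V'$. In $V'[G]$, the statement $\phi(A)$ persists because of its form, $\psi(A)$ holds by Lemma 3.3, and $FA(P)$ holds by Lemma 3.4. In particular, $\mathfrak x\le\aleph_1$ there.

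Finally, the existence of a countable set satisfying $\phi\wedge\psi$ is a projective statement. It fails in $W$, so by absoluteness it fails in $V'[G]$. Therefore $V'[G]\models FA(P)\wedge\mathfrak x=\aleph_1$. ∎
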